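# A short construction of homogeneous one-phase solutions with many holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hines, Kolesar and McGrath constructed homogeneous solutions of the one-phase free boundary problem in $\mathbb R^3$ and $\mathbb R^4$ whose links have many boundary components. We give one short proof of both theorems. The solution is the potential of its own free boundary with respect to an explicit kernel. This reduces the construction to the implicit function theorem on a fixed Euclidean annulus and, in $\mathbb R^3$, one scalar equation.

## 1. Introduction

One-homogeneous solutions of the one-phase problem in $\mathbb R^{n+1}$ correspond to domains $\Omega\subset\mathbb S^n$ carrying a solution of

$$\Delta u+nu=0\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ |\nabla u|=1\ \text{ on }\partial\Omega. \tag{1}$$

### Known results

In $\mathbb S^2$, the only disks and annuli solving (1) are the hemisphere and the rotational Alt–Caffarelli annulus; see [PZ, S]. Hines, Kolesar and McGrath [HKM] constructed solutions with any sufficiently large number of boundary components. This answered a question of Jerison and Kamburov and disproved a conjecture of Souam. They also constructed an infinite family in $\mathbb S^3$. To my knowledge, theirs is the only existing proof of these results. In particular, the isoparametric construction of [FTZ] does not recover them. See [F] for a survey.

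### Statements

Fix $\alpha\in(0,1)$. The *hole* with centre $p\in\mathbb S^n$, radius $\tau$ and profile $h$ is
$$\{\exp_p(t\theta):\ \theta\in T_p\mathbb S^n,\ |\theta|=1,\ 0\le t\le\tau(1-h(\theta))\}.$$
Its boundary is the normal graph of $\tau h$ over the geodesic sphere of radius $\tau$. All constants in estimates are independent of $m$.

**Theorem A.** *Let $L_0=\{(\cos\frac{2\pi j}m,\sin\frac{2\pi j}m,0)\}_{j\in\mathbb Z}$ and $L_2=\{(0,0,\pm1)\}$. For every large $m$, problem (1) has a solution on a $D_m\times\mathbb Z_2$-invariant domain in $\mathbb S^2$ with real-analytic boundary. The domain is the complement of $m+2$ disjoint holes centred at the points of $L_0\cup L_2$. The holes centred on $L_i$ have radius $\tau_i$, where*
$$\tau_0=m^{-3/4}e^{-\sqrt{m/2}+c_0},\qquad \tau_2=m^{-1/4}e^{-\sqrt{m/2}+c_2},$$
*and $c_0\to\frac34\log2-\frac12$, $c_2\to\frac14\log 2-\frac12$ as $m\to\infty$. The profiles satisfy $\|h\|_{C^{2,\alpha}}\le Cm^{5/2}\tau_2^2$.*

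**Theorem B.** *Let $L=\{\frac1{\sqrt2}(e^{2\pi ij/m},e^{2\pi ik/m})\}_{j,k\in\mathbb Z}\subset\mathbb S^3$. For every large $m$, problem (1) has a solution on a domain in $\mathbb S^3$ with real-analytic boundary, invariant under the stabilizer of $L$ in $O(4)$. The domain is the complement of $m^2$ disjoint holes centred at the points of $L$, with radius*
$$\tau=\Big(\frac{m^2}{\pi F}+O(m)\Big)^{-1},\qquad F=\frac{\Gamma(1/4)^2}{4\,\Gamma(3/4)^2}=2.188\ldots,$$
*and with profiles satisfying $\|h\|_{C^{2,\alpha}}\le C\tau^{3/2}$.*

These contain Theorems 1.1 and 1.2 of [HKM]. They also contain the quantitative versions in Sections 5 and 6 of that paper, which bound the graph functions by $C\tau_2^{5/2}$ and $C\tau^{5/2}$ respectively.

### What is new

The contribution is the proof. The argument of [HKM] first estimates singular solutions through cutoff decompositions. It then builds three solution operators for the perforated sphere, with weighted bounds uniform in $m$. Finally it corrects the eigenvalue, estimates the nonlinear terms, and applies Schauder's fixed point theorem. The scheme is then repeated in $\mathbb S^3$.

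Two observations replace these steps.

1. An explicit potential solves (1) as soon as it agrees with a local solution on one curve or surface around each hole (Lemma 1). So no equation has to be solved on the perforated sphere.
2. After rescaling, $m$ enters this local problem only through a curvature, a smooth kernel and some constants. We treat *the kernel itself* as a parameter. One application of the ordinary implicit function theorem then covers all large $m$ (Lemma 2).

There are no cutoffs or weighted norms, and the one operator we invert does not depend on $m$. As by-products we obtain the limits of $c_0,c_2$, the sharper graph bound $Cm^{5/2}\tau_2^3$ in $\mathbb S^2$, and a closed form for $F$.

Beyond textbook analysis we use one result. As in [HKM], it serves only to pass from $C^{2,\alpha}$ to analytic boundaries.

> **Kinderlehrer–Nirenberg [KN].** If $\partial\Omega$ is $C^{2,\alpha}$ and $u\in C^{2,\alpha}(\overline\Omega)$ solves (1), then $\partial\Omega$ is real-analytic.

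### Credit

The configurations and the equations for the radii are those of [HKM], who follow [K, KZ]. The kernel $G$ below is, up to normalization and a linear term, Berg's kernel for the Christoffel problem [B]. The link between overdetermined problems and uniformly charged surfaces is classical; see [R]. Layer potentials and the implicit function theorem are used to construct small hollow vortices in [CWW]. The factor $k-1$ in our linearization is familiar from [PS]. The positivity argument in Lemma 1 also appears in [S, Lemma 2.1].

## 2. From local solutions to a global one

Throughout, $n\in\{2,3\}$, $\mathcal L=\Delta+n$ on $\mathbb S^n$, and $\omega=|\mathbb S^{n-1}|$. For $x,y\in\mathbb S^n$, let $d=|x-y|$ be the chordal distance and $\rho$ the geodesic distance. Define
$$G(x,y)=\Big(1-\frac{d^2}2\Big)\log d+\frac{d^2}4\quad(n=2),\qquad G(x,y)=\frac{(\rho-\pi)\cos2\rho}{\pi\sin\rho}-\frac{\cos\rho}\pi\quad(n=3).$$

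Both kernels are smooth off the diagonal, including at antipodal pairs. For $n=3$, near the diagonal, $G=-f_1(d^2)/d+f_2(d^2)$ with $f_1,f_2$ smooth, $f_1(0)=1$ and $f_2(0)=0$. In both dimensions,
$$|\nabla^kG|\le C_k\,d^{2-n-k}\qquad(k\ge1). \tag{2}$$

We also have
$$\mathcal L_xG=2\pi\delta_y-\tfrac32\,x\cdot y\quad(n=2),\qquad \mathcal L_xG=4\pi\delta_y-\tfrac8\pi\,x\cdot y\quad(n=3).$$
To check this for $n=2$, put $t=x\cdot y$, so that $2G=1+t\log(1-t)+(\log2-1)t$ and $\Delta=\partial_t(1-t^2)\partial_t$. For $n=3$, use $\mathcal L(\psi(\rho)/\sin\rho)=(\psi''+4\psi)/\sin\rho$. The singularities $\log d$ and $-1/d$ give the Dirac masses.

Let $\Sigma\subset\mathbb S^n$ be a closed $C^2$ hypersurface with surface measure $\sigma_\Sigma$. Its potential
$$u_\Sigma(x)=\frac1\omega\int_\Sigma G(x,y)\,d\sigma_\Sigma(y)$$
is continuous on $\mathbb S^n$. By the formulas above,
$$\mathcal Lu_\Sigma=\sigma_\Sigma\qquad\text{provided that }\int_\Sigma y\,d\sigma_\Sigma=0. \tag{3}$$

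**Lemma 1.** *Let $B_p\subset\mathbb S^n$ be finitely many disjoint closed topological balls, each contained in an open hemisphere. Let $E_p\subset\operatorname{int}B_p$ be holes with $C^{2,\alpha}$ profiles, and suppose that $\Sigma=\bigcup\partial E_p$ satisfies $\int_\Sigma y\,d\sigma_\Sigma=0$. Suppose that each shell $\overline{B_p\setminus E_p}$ carries a $C^{2,\alpha}$ function $w\ge0$ with*
$$\mathcal Lw=0,\qquad w=0\ \text{ and }\ |\nabla w|=1\ \text{ on }\partial E_p,\qquad w=u_\Sigma\ \text{ on }\partial B_p.$$
*Then $u=u_\Sigma$ solves (1) on $\Omega=\mathbb S^n\setminus\bigcup E_p$, and $\partial\Omega$ is real-analytic.*

*Proof.* Extend $w$ by zero to $E_p$. Its normal derivative jumps by $1$, so $\mathcal Lw=\sigma_\Sigma$ in $\operatorname{int}B_p$. By (3), $z=u-w$ satisfies $\mathcal Lz=0$ there, and so is smooth there. It vanishes on $\partial B_p$.

Choose a linear function $\ell$ that is positive on $B_p$. Since $\mathcal L\ell=0$, we have $\operatorname{div}(\ell^2\nabla(z/\ell))=0$, and the maximum principle gives $z=0$. Thus $u$ vanishes on the holes, lies in $C^{2,\alpha}(\overline\Omega)$, and satisfies (1) except possibly for the sign. Also $u^+\not\equiv0$.

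Testing the equation with $u^\pm$ gives $\int|\nabla u^\pm|^2=n\int(u^\pm)^2$. If $u^-\not\equiv0$, choose $t>0$ so that $u^+-tu^-$ has mean zero. This nonzero function attains equality in the Poincaré inequality on $\mathbb S^n$, so it is linear. But it vanishes on the holes, a contradiction. Hence $u\ge0$, and $u>0$ in the connected set $\Omega$ by the strong maximum principle. Analyticity follows from [KN]. ∎

## 3. The local problem

Nothing in this section depends on $m$. In $\mathbb R^n$, write $r=|x|$, $S_t=\{r=t\}$ and $A=\{1\le r\le2\}$. The model solution is
$$U=\log r\quad(n=2),\qquad U=1-\frac1r\quad(n=3).$$
Let $g_\kappa=dr^2+\kappa^{-1}\sin^2(\sqrt\kappa\,r)\,g_{S_1}$ be the metric of curvature $\kappa$. It is analytic in $\kappa$ near $0$, and $g_0$ is Euclidean.

We look for local solutions by moving the level sets of $U$. For small $v\in C^{2,\alpha}(A)$, define an embedding of $A$ by
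$$\Phi_v(x)=x-v(x)\,r^{n-2}x .$$
Since $\nabla U=r^{-n}x$, the first variation of $U\circ\Phi_v^{-1}$ at $v=0$ is $v$.

Let $I$ be a fixed finite set, which will index the orbits of holes. The unknowns are $v_i\in C^{2,\alpha}(A)$ for $i\in I$. The parameters are real numbers $\kappa_i,b_i$ and kernels
$$K_{ij}\in C^5(Q),\qquad Q=\{(x,y):\ \tfrac74\le|x|\le3,\ |y|\le\tfrac32\}.$$
Note that $Q$ avoids the diagonal. Put $\Phi_i=\Phi_{v_i}$ and $\gamma_i=\Phi_i^*g_{\kappa_i}$. Let $\sigma_i$ be the measure induced by $\gamma_i$ on $S_1$, and let $a_i=\sigma_i(S_1)/\omega$. Consider the system

$$(\Delta_{\gamma_i}+n\kappa_i)U=0\quad\text{in }A, \tag{4a}$$

$$|dU|_{\gamma_i}-1=0\quad\text{on }S_1, \tag{4b}$$

$$U(x)+\Pi v_i(x)-b_i-\sum_j\frac1\omega\int_{S_1}K_{ij}(\Phi_ix,\Phi_jy)\,d\sigma_j(y)=0\quad\text{for }x\in S_2. \tag{4c}$$

Here $\Pi v$ is the projection of $v|_{S_2}$ onto the spherical harmonics of degree one. This term removes the degeneracy caused by translations. It will vanish by symmetry.

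Set $K^0_{ij}(x,y)=\delta_{ij}U(x-y)$ and $\varepsilon=|\kappa|+\|K-K^0\|_{C^5(Q)}$.

**Lemma 2.** *If $\varepsilon+|b|$ is small, then (4) has a unique solution $v$ in a fixed small ball about $0$. It is a $C^1$ function of $(\kappa,K,b)$, and*
$$\|v\|_{C^{2,\alpha}}\le C(\varepsilon+|b|),\qquad a_i=1-(n-1)b_i+o(|b|)+O(\varepsilon). \tag{5}$$

*Proof.* The left sides of (4) define a $C^1$ map of $(v,\kappa,K,b)$ into
$$\big(C^{0,\alpha}(A)\times C^{1,\alpha}(S_1)\times C^{2,\alpha}(S_2)\big)^I .$$
Indeed, (4a) is a smooth function of $\kappa_i$ and the $2$-jet of $v_i$. Likewise (4b) and the density of $\sigma_i$ are smooth functions of $\kappa_i$ and the $1$-jet. For (4c), the composition $(K,\Psi)\mapsto K\circ\Psi$ is $C^1$ from $C^5\times C^{2,\alpha}$ to $C^{2,\alpha}$, by Taylor's formula.

Recall the classical multipole expansion. If $r>t>0$ and $Y_k$ is a spherical harmonic of degree $k\ge1$, then
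$$\frac1\omega\int_{S_1}U(x-ty)\,dy=U(x),\qquad \frac1\omega\int_{S_1}U(x-ty)Y_k(y)\,dy=-\frac{t^kr^{2-n-k}}{2k+n-2}\,Y_k(x/r). \tag{6}$$
The first identity shows that $v=0$ solves (4) when $(\kappa,K,b)=(0,K^0,0)$.

*Linearization.* At this point the equations for different $i$ decouple. To first order, $U\circ\Phi_v^{-1}$ changes by $v$, the sphere $S_1$ moves radially by $-v$, and its area element changes by $-(n-1)v$. Also $|\nabla U|=r^{1-n}$. The derivative of (4) in each $v_i$ is therefore
$$\Lambda v=\Big(\Delta v,\ \ (\partial_rv+(n-1)v)\big|_{S_1},\ \ (v+Tv+\Pi v)\big|_{S_2}\Big),$$
where
$$Tv(x)=\frac1\omega\int_{S_1}v(y)\,\big[(\partial_t+n-1)U(x-ty)\big]_{t=1}\,dy .$$
In the last component, $v$ comes from varying $\Phi_ix$ and using (6). The term $Tv$ comes from varying $\Phi_iy$ and $\sigma_i$.

*Invertibility.* The mixed boundary problem $v\mapsto(\Delta v,\partial_rv|_{S_1},v|_{S_2})$ is an isomorphism by Schauder theory [GT, Ch. 6]. The operator $\Lambda$ is a compact perturbation of it, so it suffices to prove injectivity.

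Since $\Lambda$ respects the decomposition into spherical harmonics, we may treat each degree separately. The functions of degree $k$ annihilated by the first two components of $\Lambda$ are the multiples of
$$z_0=1-(n-1)U,\qquad z_k=\frac{(k-1)r^k+(k+n-1)r^{2-n-k}}{2k+n-2}\,Y_k\quad(k\ge1).$$
By (6),
$$z_0+Tz_0=1,\qquad z_k+Tz_k=\frac{k-1}{2k+n-2}\,r^kY_k .$$
Moreover $\Pi z_k=0$ for $k\neq1$, while $\Pi z_1=2^{1-n}Y_1$. So the third component of $\Lambda z_k$ is nonzero in every degree, and $\Lambda$ is an isomorphism.

The implicit function theorem now gives the solution and the bound on $v$. Since $\Lambda z_0=(0,0,1)$, we have $\partial v_i/\partial b_j=\delta_{ij}z_0$ at the base point. As $z_0=1$ on $S_1$, it follows that $\partial a_i/\partial b_j=-(n-1)\delta_{ij}$ there. This proves (5), because $a_i$ is a $C^1$ function of the parameters. ∎

## 4. Rescaling the potential

We treat the two configurations together.

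- For $n=2$, let $I=\{0,2\}$, $L=L_0\cup L_2$, $H=D_m\times\mathbb Z_2$, $p_0=(1,0,0)$ and $p_2=(0,0,1)$.
- For $n=3$, let $I=\{0\}$, $L_0=L$ and $p_0=\frac1{\sqrt2}(1,1)$. Let $H$ be the stabilizer of $L$ in $O(4)$.

In both cases $H$ is finite and $L_i=Hp_i$. Let $H_i$ be the stabilizer of $p_i$. We need two facts.

**(i)** $H$ fixes no nonzero vector of $\mathbb R^{n+1}$, and $H_i$ fixes no nonzero vector of $T_{p_i}\mathbb S^n$. The first claim is clear. For $n=2$, each $H_i$ contains a nontrivial rotation. For $n=3$, $H_0$ contains $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ and $(z_1,z_2)\mapsto(z_2,z_1)$.

**(ii)** The points of $L$ are at least $1/m$ apart, and $\sum_{q\in L\setminus\{p\}}|p-q|^{-l}\le C_lm^l$ for $p\in L$ and $l\ge n$. This follows by comparison with $\sum_{k\in\mathbb Z^{n-1}\setminus\{0\}}(m/|k|)^l$. The terms involving a pole contribute only $O(m)$.

Suppose we are given radii $\tau_i$ such that $\tau=\max\tau_i=o(1/m)$. Identify $T_{p_i}\mathbb S^n$ with $\mathbb R^n$, and put
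$$X_i(x)=\exp_{p_i}(\tau_ix),\qquad\kappa_i=\tau_i^2 .$$
Then $X_i$ pulls the round metric back to $\tau_i^2g_{\kappa_i}$.

The influence on the hole at $p_i$ of the other holes in the orbit $L_j$ is described by
$$R_{ij}(x,y)=\frac1{|H_j|}\sum_{\eta\in H,\ \eta p_j\ne p_i}G(x,\eta y),\qquad \beta_{ij}:=R_{ij}(p_i,p_j)=\sum_{q\in L_j\setminus\{p_i\}}G(p_i,q).$$
The full rescaled kernel is
$$N_{ij}(x,y)=\frac{\tau_j^{n-1}}{\tau_i}\,\big(\delta_{ij}G+R_{ij}\big)(X_ix,X_jy).$$
We estimate its two parts, with errors measured in $C^5(Q)$.

The function $R_{ij}$ is $H_i$-invariant in $x$ and $H_j$-invariant in $y$. By (i), its differential vanishes at $(p_i,p_j)$. By (2) and (ii), $|\nabla^kR_{ij}|\le Cm^{n+k-2}$ for $2\le k\le5$, whenever $x,y$ are within $3\tau$ of $p_i,p_j$ respectively. Taylor's formula gives
$$R_{ij}(X_ix,X_jy)=\beta_{ij}+O(m^n\tau^2). \tag{7}$$

Next, $\tau_i^{-2}|X_ix-X_iy|^2$ is a smooth function of $(\tau_i^2,x,y)$, equal to $|x-y|^2$ at $\tau_i=0$. The formulas for $G$ therefore give
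$$\begin{aligned}G(X_ix,X_iy)&=U(x-y)+\log\tau_i+O(\tau_i^2|\log\tau_i|)&&(n=2),\\ \tau_i\,G(X_ix,X_iy)&=U(x-y)-1+O(\tau_i^2)&&(n=3).\end{aligned} \tag{8}$$

**Lemma 3.** *Write $N_{ij}=K_{ij}+M_{ij}$, where the $M_{ij}$ are constants. Suppose that Lemma 2 applies to $(\kappa,K,b)$ and that its solution satisfies*
$$b=Ma. \tag{9}$$
*Remove from $\mathbb S^n$ the holes with centre $p_i$, radius $\tau_i$ and profile $v_i|_{S_1}$, together with their images under $H$. For large $m$, this removes disjoint holes, one for each point of $L$. The remaining $H$-invariant domain has real-analytic boundary and carries a solution of (1).*

*Proof.* For every $(\eta_i)\in\prod H_i$ we have $K_{ij}(\eta_ix,\eta_jy)=K_{ij}(x,y)$. Hence $(v_i\circ\eta_i)$ also solves (4). By uniqueness, $v_i$ is $H_i$-invariant, and so $\Pi v_i=0$ by (i).

Define $w\geq 0$ on the shell $X_i\Phi_i(A)$ by $w\circ X_i\circ\Phi_i=\tau_iU$, and transport it by $H$. This gives one shell around each point of $L$. Each shell and its hole lie within $3\tau$ of their centre, so those with different centres are disjoint. By (4a) and (4b), $\mathcal Lw=0$, with $w=0$ and $|\nabla w|=1$ on the union $\Sigma$ of the inner boundaries. The vector $\int_\Sigma y\,d\sigma_\Sigma$ is fixed by $H$, so it is zero.

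Each hole centred on $L_j$ is the image of the hole at $p_j$ under exactly $|H_j|$ elements of $H$. Thus, for $x\in S_2$,
$$\frac1{\tau_i}u_\Sigma(X_i\Phi_ix)=\sum_j\frac1\omega\int_{S_1}N_{ij}(\Phi_ix,\Phi_jy)\,d\sigma_j(y)=U(x)-b_i+(Ma)_i=U(x),$$
by (4c) and (9). So $u_\Sigma=w$ on the outer boundaries, and Lemma 1 applies. ∎

## 5. Proof of Theorem A

**The constants $\beta_{ij}$.** The kernel $G$ equals $\frac12$ at orthogonal points and $1-\log2$ at antipodal points. Hence
$$\beta_{02}=1,\qquad\beta_{20}=\frac m2,\qquad\beta_{22}=1-\log2 .$$

Along the equator, $G(p_0,\cdot)=\log d+f$, where $d=|1-e^{i\theta}|$ and $f=\frac14d^2-\frac12d^2\log d$. The product of $d$ over the nontrivial $m$-th roots of unity is $m$. The function $f(\theta)$ is $C^1$, vanishes at $0$, and has $f''\in L^1$. It has mean zero, because $d^2=2-2\cos\theta$ and $\log d=-\sum_{k\ge1}k^{-1}\cos k\theta$. The trapezoidal rule gives $\sum_{j=1}^{m-1}f(2\pi j/m)=O(1/m)$, and so
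$$\beta_{00}=\log m+O(1/m).$$

**The radii.** Write $\lambda=\tau_2/\tau_0$ and $\mu=m/(2\lambda)$. We choose the radii so that
$$\log\tau_0+\beta_{00}=-\lambda,\qquad\log\tau_2+\beta_{22}=-\mu. \tag{10}$$
These are the matching equations of [HKM]. Subtracting them gives
$$\lambda-\frac m{2\lambda}-\log\lambda=\beta_{22}-\beta_{00}.$$
The left side increases strictly from $-\infty$ to $\infty$, so there is a unique root $\lambda>0$. Then $\tau_0=e^{-\lambda-\beta_{00}}$ and $\tau_2=\lambda\tau_0$ solve (10).

For $\lambda=\sqrt{m/2}+s$ with $|s|\le\log m$, the left side equals $2s-\frac12\log\frac m2+o(1)$. The root is therefore
$$\lambda=\sqrt{m/2}-\tfrac14\log m+\tfrac12-\tfrac34\log2+o(1).$$
This gives the stated formulas for $\tau_0$ and $\tau_2$. In particular, $\tau=\tau_2=o(1/m)$.

**The scalar equation.** Let $\delta=m^{5/2}\tau_2^2$, which tends to $0$. By (7), (8) and (10),
$$N=K^0+M+O(\delta),\qquad M=\begin{pmatrix}-\lambda&\lambda\\ \mu&-\mu\end{pmatrix}.$$
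Apply Lemma 2 with $K=N-M$, so that $\varepsilon=O(\delta)$, and with
$$(b_0,b_2)=\frac t{\lambda+\mu}\,(\lambda,-\mu),\qquad |t|\text{ small}.$$
Since $Ma=(a_2-a_0)(\lambda,-\mu)$, condition (9) is the single equation
$$\Theta(t):=a_2-a_0-\frac t{\lambda+\mu}=0 .$$

We have $|b|\le|t|$ and $b_0-b_2=t$, so (5) gives $a_2-a_0=t+o(|t|)+O(\delta)$, uniformly in $m$. Also $\lambda+\mu\to\infty$. Hence there are constants $t_0,C_1>0$ such that, for all large $m$,
$$|\Theta(t)-t|\le\tfrac12|t|+C_1\delta\qquad\text{for }|t|\le t_0 .$$
The continuous function $\Theta$ therefore has opposite signs at $t=\pm3C_1\delta$, and so it has a zero in between. For this $t$, Lemma 3 gives the domain, and (5) gives $\|v\|_{C^{2,\alpha}}\le C\delta$. ∎

## 6. Proof of Theorem B

**The constant $\beta_{00}$.** Let $\mathbb T=\{|z_1|=|z_2|\}\subset\mathbb S^3$ be the Clifford torus, which is flat and has area $2\pi^2$. Tile it by $m^2$ equal squares centred at the points of $L$.

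By (2), the mean of $G(p_0,\cdot)$ over the square centred at $q\ne p_0$ differs from $G(p_0,q)$ by at most $Cm^{-2}|q-p_0|^{-3}$. By (ii), these errors sum to $O(m)$. The mean over the square centred at $p_0$ is also $O(m)$, since $|G|\le C/d$. Hence
$$\beta_{00}=\frac{m^2}{2\pi^2}\int_{\mathbb T}G(p_0,\cdot)+O(m)=\frac{2m^2}\pi\,u_{\mathbb T}(p_0)+O(m).$$

By symmetry, $u_{\mathbb T}=\phi(z)$, where $z\in[0,\pi/4]$ is the distance to $\mathbb T$. Equation (3) reads
$$\phi''-2\tan(2z)\,\phi'+3\phi=0,\qquad\phi'(0)=\tfrac12 .$$
In the variable $\sin2z$, this is Legendre's equation of degree $\frac12$. Since $\phi$ is bounded, it is a multiple of $P_{1/2}(\sin2z)$. The classical values [DLMF, §14.5(i)]
$$P_{1/2}(0)=\frac{4\sqrt\pi}{\Gamma(1/4)^2},\qquad P_{1/2}'(0)=\frac{\sqrt\pi}{2\,\Gamma(3/4)^2}$$
give $\phi'(0)/\phi(0)=F$. Therefore $u_{\mathbb T}(p_0)=1/(2F)$, and
$$\beta_{00}=\frac{m^2}{\pi F}+O(m).$$

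**Conclusion.** Choose $\tau=1/\beta_{00}$, which is comparable to $m^{-2}$. By (7) and (8),
$$N_{00}=U(x-y)-1+\tau\beta_{00}+O(\tau^2+m^3\tau^3)=K^0_{00}+O(\tau^{3/2}).$$
Take $K=N$, $M=0$ and $b=0$, so that (9) holds trivially. Lemma 3 gives the domain, and (5) gives $\|v\|_{C^{2,\alpha}}\le C\tau^{3/2}$. ∎
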